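\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\G}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title{Limit cycles of polynomial foliations of $\C P^n$\\ with an invariant line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Ilyashenko's theorem on complex limit cycles to all dimensions: a generic polynomial vector field in $\C^n$ with an invariant line at infinity has infinitely many homologically independent hyperbolic limit cycles. This holds on an open set of full measure, in every degree $d\geqslant2$. For even $n$, the same is true of foliations of $\C P^n$ with an invariant line and no invariant hyperplane. For odd $n$, there is an open set of such foliations for which the monodromy of the line produces no cycles near the line.
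\end{abstract}

\tableofcontents

\section{Introduction}

Consider a differential equation with complex time,
\begin{equation}\label{ode}
\dot w=v(w),\qquad w\in\C^n,
\end{equation}
where $v$ is a polynomial vector field of degree $d\geqslant2$. Its phase curves form a singular foliation, which extends to $\C P^n$. For generic $v$ the hyperplane at infinity is invariant. If $n=2$, this hyperplane is a line, and the classical results on generic equations \eqref{ode} come from the monodromy of this line.

Let $\cB_{n,d}$ be the space of foliations of $\C P^n$ induced by homogeneous vector fields of degree $d$ in $\C^{n+1}$. Fix a line $\ell$ and a hyperplane $\Pi\supset\ell$. We deal with two subspaces:
\begin{itemize}
\item $\cL_{n,d}$ consists of the foliations for which $\ell$ is invariant;
\item $\cA_{n,d}$ consists of the foliations for which both $\ell$ and $\Pi$ are invariant.
\end{itemize}
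All three are Zariski open subsets of projective spaces, so open sets and null sets make sense in them. In the chart $\C^n=\C P^n\smallsetminus\Pi$, the class $\cA_{n,d}$ consists of the equations \eqref{ode} whose part of top degree is tangent to a given $2$-plane. This amounts to $(n-2)(d+1)$ linear conditions on the $n\binom{n+d}{d}$ coefficients. In particular, $\cA_{2,d}$ is the usual class of planar polynomial equations.

\begin{definition}
A \emph{limit cycle} is a free homotopy class of loops on a leaf whose holonomy germ has an isolated fixed point. It is \emph{hyperbolic} if the derivative of this germ has no eigenvalue of modulus one. A family of cycles is \emph{homologically independent} if those of its members that lie on any one leaf $L$ are linearly independent in $H_1(L;\mathbb R)$.
\end{definition}

\begin{theorem*}[\cite{Il78,SRO98,GK15}]
For $d\geqslant2$, every foliation from some open subset of full measure in $\cA_{2,d}$ has infinitely many homologically independent limit cycles.
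\end{theorem*}

The statement on full measure goes back to Yu.~Ilyashenko \cite{Il78}. A.~Shcherbakov, E.~Rosales-Gonz\'alez and L.~Ortiz-Bobadilla \cite{SRO98} obtained an open dense set for $d\geqslant3$. N.~Goncharuk and Yu.~Kudryashov \cite{GK15} covered all $d\geqslant2$ and found cycles that stay in a bounded domain; see also \cite{GK17}. Behind these results is the fact that an unsolvable group of germs $(\C,0)\to(\C,0)$ has many fixed points near the origin \cite{BLL97}.

Much less is known for $n\geqslant3$. F.~Loray and J.~Rebelo \cite{LR03} constructed open subsets of $\cB_{n,d}$ where all leaves are dense, by perturbing foliations with specially chosen holonomy. T.~Firsova \cite{Fi13} described the leaves of generic analytic foliations of Stein manifolds, where the space of perturbations is infinite-dimensional. We know of no earlier analogue of the theorem above for $\cA_{n,d}$ or $\cL_{n,d}$ with $n\geqslant3$. One obstacle is that the linear parts of monodromy maps no longer commute. They may generate a discrete free group, and then there are no monodromy maps close to the identity to work with.

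\begin{maintheorem}
Let $n\geqslant3$ and $d\geqslant2$. Let $\cC=\cA_{n,d}$, or let $n$ be even and $\cC=\cL_{n,d}$. Then there is an open set $\mathcal U\subset\cB_{n,d}$ such that $\mathcal U\cap\cC$ has full measure in $\cC$, and each $\F\in\mathcal U$ has an infinite sequence of limit cycles with the following properties:
\begin{enumerate}
\item[a)] the cycles are homologically independent;
\item[b)] the cycles are hyperbolic;
\item[c)] their representatives lie in a compact set disjoint from $\ell$. For $\cC=\cA_{n,d}$, this compact set lies in $\C^n=\C P^n\smallsetminus\Pi$.
\end{enumerate}
\end{maintheorem}

Since $\mathcal U$ is open in $\cB_{n,d}$, the conclusion persists under small perturbations that destroy the invariant line.

Our cycles are closed lifts of loops in $\ell$, and for almost every $\F\in\cC$ they can be found arbitrarily close to $\ell$. For cycles of this kind the parity assumption cannot be dropped.

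\begin{proposition}\label{odd}
Let $n\geqslant3$ be odd and $d\geqslant2$. For every foliation from some non-empty open subset of $\cL_{n,d}$, the following holds. If the generators of the monodromy of $\ell$ are restricted to a small ball, then no non-empty reduced word in them fixes a point other than the origin.
\end{proposition}

We do not know whether these foliations have infinitely many limit cycles elsewhere. The question also remains open for a generic foliation from the whole of $\cB_{n,d}$, $n\geqslant3$, and for a generic equation \eqref{ode} with no condition at infinity.

\section{Preliminaries}

Put $m=n-1\geqslant2$. We refer to the two cases of Main Theorem as \emph{case $\cA$} and \emph{case $\cL$}.

\subsection{The equation near the line}\label{near}

Take homogeneous coordinates $(x_0:x_1:\xi)$, $\xi\in\C^m$, such that $\ell=\{\xi=0\}$ and $\Pi=\{\xi_m=0\}$. A foliation from $\cL_{n,d}$ is given by
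\[
\dot x_k=X_k+Y_k\xi+O(|\xi|^2)\quad(k=0,1),\qquad \dot\xi=K\xi+Q(\xi)+O(|\xi|^3).
\]
Here $Q$ is quadratic in $\xi$, and the coefficients of $X$, $Y$, $K$, $Q$ are forms in $(x_0,x_1)$ of degrees $d$, $d-1$, $d-1$, $d-2$. In case $\cA$, the only restriction is that $\dot\xi_m$ is divisible by $\xi_m$.

In case $\cL$ put $\G=GL_m(\C)$. In case $\cA$ let $\G\subset GL_m(\C)$ be the stabilizer of $\{\xi_m=0\}$. Thus $K$ takes values in the Lie algebra $\mathfrak g$ of $\G$.

For almost every $X$, the form $x_0X_1-x_1X_0$ has $d+1$ distinct roots on $\ell$. Fix such an $X$, and move one root to $x_0=0$ by a linear change of $(x_0,x_1)$. In the chart $x_0=1$, $x=x_1$, the polynomial $p=X_1-xX_0$ has degree $d$ and simple roots $s_1,\dots,s_d$, while $\deg X_0\leqslant d-1$. The leaves satisfy
\begin{equation}\label{eq-near}
\frac{d\xi}{dx}=\Omega(x)\xi+q(x,\xi)+O(|\xi|^3),\qquad
\Omega=\frac{K-X_0I}{p}=\sum_{j=1}^d\frac{R_j}{x-s_j}.
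\end{equation}
The map $K\mapsto(R_1,\dots,R_d)$ is an affine isomorphism onto $\mathfrak g^d$. For fixed $X$ and $K$, the quadratic term $q$ depends linearly on $(Y,Q)$, and $q=Q/p$ if $Y=0$.

Choose a base point $x_*$ and simple polygonal loops $\gamma_1,\dots,\gamma_d$ that meet only at $x_*$, such that $\gamma_j$ surrounds $s_j$ and no other root. Continuation of solutions along $\gamma_j$ gives a germ $M_j$ of the cross-section $\{x=x_*\}\cong\C^m$. Put $A_j=DM_j(0)\in\G$.

The holomorphic map $(R_j)\mapsto(A_j)$ from $\mathfrak g^d$ to $\G^d$ has invertible derivative at zero, since $A_j=I+2\pi\sqrt{-1}\,R_j+O(|R|^2)$. Its Jacobian is therefore non-zero almost everywhere, and preimages of null sets are null. So \emph{a property of almost every tuple in $\G^d$ holds for almost every $K$.}

We use the same symbol for a word $w$ in the letters $M_j^{\pm1}$ and for the corresponding composition, and write $A_w=Dw(0)$. A word is \emph{positive} if it is non-empty and contains no inverse letters. A \emph{proper head} of $w$ is a word $\pi$, possibly empty, such that $w=w'\circ\pi$ with $w'$ non-empty.

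\subsection{Linear parts of the monodromy maps}

Numbers $\lambda_1,\dots,\lambda_m\in\C^*$ satisfy \emph{Siegel's condition} if there are $c,N>0$ such that $|\lambda^{\mathbf k}-\lambda_j|\geqslant c|\mathbf k|^{-N}$ for all $j$ and all $\mathbf k\in\mathbb Z_{\geqslant0}^m$ with $|\mathbf k|\geqslant2$.

\begin{theorem*}[Siegel; see {\cite[\S28]{Ar88}}]
If the linear part of a biholomorphic germ $(\C^m,0)\to(\C^m,0)$ is diagonalizable and its eigenvalues satisfy Siegel's condition, then the germ is holomorphically conjugate to its linear part.
\end{theorem*}

\begin{lemma}\label{generic}
Almost every tuple $(A_j)\in\G^d$ generates a Zariski dense subgroup of $\G$. Moreover, for almost every tuple and every word $w$ outside the commutator subgroup of the free group, the eigenvalues of $A_w$ differ from $1$ and satisfy Siegel's condition.
\end{lemma}

\begin{proof}
For almost every tuple, each of $A_1$, $A_2$ has multiplicatively independent eigenvalues, so its powers are Zariski dense in a maximal torus. Work in an eigenbasis of $A_1$. The Lie algebra of the Zariski closure contains all diagonal matrices and all polynomials in $A_2$. For almost every tuple, all entries of $A_2$ that are allowed in $\mathfrak g$ are non-zero. Commutators with diagonal matrices separate the off-diagonal entries, so this Lie algebra is $\mathfrak g$.

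Now fix a tuple and replace $A_j$ by $e^{t_j}A_j$, $t\in\mathbb R^d$. The eigenvalues of $A_w$ are multiplied by $e^\sigma$, where $\sigma$ is a non-zero linear function of $t$. Hence $\log|\lambda^{\mathbf k}/\lambda_j|$ changes by $(|\mathbf k|-1)\sigma$. The set of $\sigma$ for which its modulus is less than $|\mathbf k|^{-m-1}$ has measure at most $2|\mathbf k|^{-m-1}$, and this is summable over $\mathbf k$. By the Borel--Cantelli lemma, Siegel's condition holds for almost all $\sigma$. The eigenvalue $1$ occurs for finitely many $\sigma$. Fubini's theorem completes the proof.
\end{proof}

The next lemma selects two words, one contracting and one expanding in a distinguished eigendirection. This is the only place in the proof of Main Theorem where parity is used.

\begin{lemma}\label{ab}
In case $\cL$, assume that $m$ is odd. For almost every tuple in $\G^d$, after replacing some generators by their inverses, one can find positive words $a$, $b$ and an index $i$ such that $A=A_a$ and $B=A_b$ have the following properties.
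\begin{enumerate}
\item[a)] Each of $A$, $B$ has eigenvalues of pairwise different moduli. Let $\alpha$, $\beta$ be their $i$-th largest eigenvalues, and $e_a$, $e_b$ the corresponding eigenlines. In case $\cA$, these lines do not lie in $\{\xi_m=0\}$.
\item[b)] $|\alpha|<1<|\beta|$, and $\alpha,\beta$ generate a dense subgroup of $\C^*$.
\item[c)] $\log|\det A|\,\log|\beta|\neq\log|\det B|\,\log|\alpha|$.
\item[d)] $A_\pi e_a\neq A_{\pi'}e_b$ for all proper heads $\pi$ of $a$ and $\pi'$ of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inversion of a generator preserves null sets. Also, almost every pair of numbers generates a dense subgroup of $\C^*$, by Kronecker's theorem.

\emph{Case $\cL$.} Take $i=(m+1)/2$. The middle eigenvalue of the inverse matrix is the inverse of the middle eigenvalue. So, after suitable inversions, $a=M_1$ and $b=M_2$ satisfy $|\alpha|<1<|\beta|$. The other requirements fail only on null sets.

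\emph{Case $\cA$.} Let $\nu_w$ be the number by which $A_w$ multiplies $\xi_m$, and let $T_w$ be the restriction of $\nu_w^{-1}A_w$ to $\{\xi_m=0\}$. For $w=M_j$, write $\nu_j$ and $T_j$. After inversions, almost every tuple satisfies the following conditions:
\begin{itemize}
\item $|\nu_1|<1<|\nu_2|$, and $\nu_1,\nu_2$ generate a dense subgroup of $\C^*$;
\item for $j=1,2$, the logarithms of the moduli of the eigenvalues of $T_j$ are distinct numbers $t_{j,1}>\dots>t_{j,m-1}$;
\item the transition matrix between the ordered eigenbases of $T_1$ and $T_2$, as well as its inverse, has non-zero leading principal minors;
\item the numbers $\theta_k=t_{1,k}\log|\nu_2|-t_{2,k}\log|\nu_1|$ are non-zero, and so is their sum.
\end{itemize}

As $r,s\to\infty$, the $k$-th exterior powers of $T_1^r$ and $T_2^s$, divided by their leading eigenvalues, tend to projections of rank one. The trace of the product of these projections is a product of two of the above minors, so it is non-zero. Hence the $k$-th largest eigenvalue of $T_1^rT_2^s$ has modulus
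\[
\exp\bigl(rt_{1,k}+st_{2,k}+O(1)\bigr).
\]
Choose large integer vectors $(r,s)$ and $(r',s')$ whose directions are close to that of $(\log|\nu_2|,-\log|\nu_1|)$ and lie on opposite sides of it. Put $a=M_1^r\circ M_2^s$ and $b=M_1^{r'}\circ M_2^{s'}$, labelled so that $|\nu_a|<1<|\nu_b|$. For both $T_a$ and $T_b$, the moduli of the eigenvalues are distinct, and the logarithm of the $k$-th one has the sign of $\theta_k$. This gives a), with $\alpha=\nu_a$, $\beta=\nu_b$ and $i=1+\#\{k:\theta_k>0\}$.

Since $rs'-r's\neq0$, the numbers $\alpha,\beta$ generate a subgroup of finite index in a dense subgroup of the connected group $\C^*$. This gives b). The difference of the two sides in c) equals $(rs'-r's)\sum\theta_k\neq0$.

To prove d), let $\G$ act on lines not contained in $\{\xi_m=0\}$. These lines form an affine space, and the action is affine. The lines in d) are the fixed points of cyclic conjugates of $a$ and $b$. So it suffices to show that two words in $M_1^{\pm1},M_2^{\pm1}$ whose vectors of exponent sums are linearly independent have different fixed points for almost every tuple. The fixed points are rational functions of the tuple, so one example is enough. Let the generators act by
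\[
z\mapsto(1+\eps)z,\qquad z\mapsto(1+\eps\sqrt{-1})z+\eps e,\qquad e\neq0.
\]
As $\eps\to0$, the fixed point of a word with exponent sums $(r,s)$ tends to $-se/(r+s\sqrt{-1})$. These limits differ for linearly independent integer vectors $(r,s)$.
\end{proof}

\subsection{Quadratic parts of the monodromy maps}

Put $E=\C^m$ in case $\cL$, and $E=\C^m/\{\xi_m=0\}$ in case $\cA$. Let $\varpi:\C^m\to E$ be the projection. Both $\G$ and $\mathfrak g$ act on $E$. We call the monodromy \emph{degenerate} if there is a quadratic map $\sigma:\C^m\to E$ such that
\begin{equation}\label{degenerate}
(\varpi+\sigma)\circ M_j=A_j\circ(\varpi+\sigma)+O(|\xi|^3),\qquad j=1,\dots,d.
\end{equation}

\begin{lemma}\label{nondeg}
For almost every $K$, the pairs $(Y,Q)$ that give degenerate monodromy form a proper linear subspace.
\end{lemma}

\begin{proof}
The quadratic part of $M_j$ is linear in $(Y,Q)$. Thus \eqref{degenerate} is a homogeneous linear system in $(Y,Q,\sigma)$, and the pairs in question form a subspace.

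For almost every $K$, each of the matrices $R_1,\dots,R_d,\sum R_j$ has the property that $\rho-\rho'-\rho''\notin\mathbb Z$ for any of its eigenvalues $\rho,\rho',\rho''$. For such $K$, take $Y=0$ and $Q=(0,\dots,0,x_0^{d-2}\xi_m^2)$, and suppose that the monodromy is degenerate.

Transport the $2$-jet $\varpi+\sigma$ along paths starting at $x_*$. Use equation \eqref{eq-near} in the source, and the linear equation with matrix $\Omega$ in the target $E$. By \eqref{degenerate}, the result $\varpi+\sigma(x,\cdot)$ is single-valued on $\C\smallsetminus\{s_1,\dots,s_d\}$. It satisfies
\begin{equation}\label{sigma}
\partial_x\sigma=\Omega\sigma-\partial_\xi\sigma\cdot\Omega\xi-\frac{\varpi Q}{p}.
\end{equation}
The homogeneous part of \eqref{sigma} is a Fuchsian system, and by the choice of $K$ none of its residues has an integer eigenvalue. The free term has simple poles, and it is $O(x^{-2})$ at infinity. Therefore $\sigma$ has moderate growth at all singular points, so it is rational in $x$.

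A pole of order $k\geqslant1$ at $s_j$ would make $-k$ an eigenvalue of the residue at $s_j$. Hence $\sigma$ is a polynomial in $x$. If it were non-zero of degree $k\geqslant0$, then $k$ would be an eigenvalue of the sum of the residues. So $\sigma=0$, and \eqref{sigma} gives $\varpi Q=0$, which is false.
\end{proof}

\section{Plan of the proof of Main Theorem}

As in \cite{GK15}, we first find finitely many monodromy maps with properties that are stable under perturbations. Then we obtain the cycles from these properties alone.

Fix a small ball $S$ about the origin of the cross-section, such that the solutions of \eqref{eq-near} starting in $\overline S$ extend along all $\gamma_j^{\pm1}$. Consider the graph whose vertices are the points of $S$ and whose edges are the lifts of the loops $\gamma_j$ with both ends in $S$. Each edge lies in a leaf, and different edges can meet only at vertices. A word is said to be defined at a point if it can be read as a path in this graph starting at that point. The same construction applies to all foliations in $\cB_{n,d}$ close to the given one.

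\subsection{Step 1: crossing maps}

Our maps are in general of saddle type, so we write them in cross form, following Shilnikov \cite{Sh67}. Let $D=D^u\times D^s$ be a polydisc in some holomorphic chart on $S$. The factor $D^u$ may be a point.

\begin{definition}
A word $g$ \emph{crosses} $D$ if there is a holomorphic map $\Phi:D\to D$ with relatively compact image and the following property: whenever $\Phi(u',v)=(u,v')$, the word $g$ is defined at $(u,v)$ and $g(u,v)=(u',v')$.
\end{definition}

Equip $D$ with the maximum of the Poincar\'e metrics of its one-dimensional factors. By the Schwarz lemma, $\Phi$ contracts this metric with some factor $\theta<1$. So $\Phi$ has a unique fixed point, and this point is fixed by $g$.

We need two words $g_1$, $g_2$ with the following properties.
\begin{description}
\item[Crossing:] $g_1$ and $g_2$ cross the same polydisc $D$, and the fixed points $p_1$, $p_2$ of the corresponding maps $\Phi_1$, $\Phi_2$ are different.
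\item[Simplicity:] the points $\pi(p_1)$, where $\pi$ runs over the proper heads of $g_1$, are pairwise different.
\item[Jacobian:] $|\det Dg_1(p_1)|\neq1$.
\end{description}

\begin{proposition}\label{step1}
Suppose that the linear parts $(A_j)$ satisfy the conclusions of Lemmas \ref{generic} and \ref{ab}, and that the monodromy is not degenerate. Then such $g_1$, $g_2$ and $D$ exist. Moreover, $D$ is disjoint from $\ell$, and in case $\cA$ it is disjoint from $\Pi$.
\end{proposition}

\subsection{Step 2: limit cycles}

\begin{proposition}\label{step2}
Suppose that $g_1$, $g_2$ have the three properties above. Then for each $N\geqslant1$ the word $g_2\circ g_1^N$ has a fixed point in $D$ that gives a hyperbolic limit cycle $c_N$, and some infinite subsequence of these cycles is homologically independent. Each $c_N$ consists of paths of $g_1$ and $g_2$ whose initial points lie in fixed compact subsets of $D$, contained in the domains of $g_1$ and $g_2$ respectively.
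\end{proposition}

\subsection{A neighborhood in $\cB_{n,d}$}

The three properties are open in $\cB_{n,d}$. To see this, write $g=(g^u,g^s)$ and $\Phi=(\Phi^u,\Phi^s)$. The identity $g^u(\Phi^u(u',v),v)=u'$ shows that $\partial_ug^u$ is invertible at the points $(\Phi^u(u',v),v)$. Shrink $D$ slightly. For a nearby foliation, the implicit function theorem then gives a map $\Phi$ uniformly close to the original one. The points $p_1$, $p_2$ move only slightly, so the remaining conditions, which are finitely many inequalities, persist.

\begin{proof}[Proof of Main Theorem]
By Section \ref{near}, Lemmas \ref{generic}--\ref{nondeg} and Fubini's theorem, the assumptions of Proposition \ref{step1} hold for almost every $\F\in\cC$. Each such $\F$ has a neighborhood in $\cB_{n,d}$ where the three properties hold. In this neighborhood Proposition \ref{step2} gives a) and b).

For $\F$ itself, all the cycles lie in a compact union of paths that start in $D$. Since $\ell$ is invariant and misses $D$, this union misses $\ell$. In case $\cA$ it misses $\Pi$ for the same reason. After shrinking the neighborhood, this remains true throughout it, which gives c). Let $\mathcal U$ be the union of these neighborhoods.
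\end{proof}

\section{Construction of crossing maps}

In this section we prove Proposition \ref{step1}. Our orbits approach the origin under many iterations of $a$, and return under many iterations of $b$. In the limit, such an excursion is described by a germ in one variable. Reductions of this type are standard in the study of heterodimensional cycles of real diffeomorphisms \cite{BD08,LT24}. Here the two saddles sit at the same point, and the nonlinearity of the reduced germ is essential.

\subsection{Transition maps}

Take $a$, $b$ and $i$ from Lemma \ref{ab}. Positive words lie outside the commutator subgroup, so $a$ and $b$ are linearizable by Lemma \ref{generic} and Siegel's theorem. Denote their linearizing charts by
\[
y=(y_+,y_0,y_-),\qquad z=(z_+,z_0,z_-),\qquad y,z\in\C^{i-1}\times\C\times\C^{m-i}.
\]
In these charts
\[
a=\alpha\diag(A_+,1,A_-),\qquad b=\beta\diag(B_+,1,B_-),
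\]
where $A_+,B_+$ are expanding diagonal matrices and $A_-,B_-$ are contracting ones.

In case $\cA$, the trace of $\Pi$ is $\{z_0=0\}$. Indeed, it is an invariant graph $z_0=\chi(z_+,z_-)$ with $d\chi(0)=0$, and any monomial in $\chi$ would give a resonance. Likewise, this trace is $\{y_0=0\}$.

Call a germ $P:(\C^m,0)\to(\C^m,0)$ \emph{transversal} if the leading principal minors of $DP(0)$ of orders $i-1$ and $i$ are non-zero. For such a germ, the relation $y=P(z)$ can be rewritten near the origin as
\[
(z_+,y_0,y_-)=P^\times(y_+,z_0,z_-).
\]
Define the \emph{central germ} by $f_P(t)=P_0^\times(0,t,0)$, where the subscript $0$ denotes the middle component. The derivative $f_P'(0)$ is the ratio of the two minors, so it is non-zero.

\begin{lemma}\label{transitions}
There are positive words $h_1$, $h_2$ with the following property. Let $P$ be $h_1$ written as a map from the chart $z$ to the chart $y$, and let $W$ be $h_2$ written as a map from $y$ to $z$. Then $P$ and $W$ are transversal, and $f_P''(0)\neq0$.
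\end{lemma}

\begin{proof}
Let $\mathbf J$ be the Zariski closure of the set of $2$-jets of positive words. A Zariski closed subsemigroup of an algebraic group is a subgroup. By Lemma \ref{generic}, the map $\mathbf J\to\G$ is onto. Its kernel has the form $\id+\mathbf N$, where $\mathbf N$ is a $\G$-invariant vector space of quadratic maps. Hence $\mathbf J$ is connected, and so irreducible. The requirements on $h_1$ and $h_2$ are Zariski open conditions on their $2$-jets. It therefore suffices to satisfy them by elements of $\mathbf J$.

First we show that $\varpi\mathbf N\neq0$. The group $\mathbf J$ contains a jet with linear part $2I$. A change of coordinates tangent to the identity makes this jet linear, and does not affect $\mathbf N$. In the new coordinates, let $C+H\in\mathbf J$, with $C$ linear and $H$ quadratic. Conjugating by powers of $2I$, we get $C+2^{-k}H\in\mathbf J$. Hence $C\in\mathbf J$ and $C^{-1}H\in\mathbf N$. If $\varpi\mathbf N=0$, then $\varpi H=0$ for all such jets, and the monodromy is degenerate.

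Next, write the elements of $\mathbf N$ in the chart $z$, and put $e=(0,1,0)$. We claim that $H_0(e)\neq0$ for some $H\in\mathbf N$. In both cases $\G$ contains the stabilizer of $\{z_0=0\}$, which is transitive on the complement of this hyperplane. So otherwise $H_0\equiv0$ for all $H\in\mathbf N$. In case $\cA$ this means $\varpi\mathbf N=0$. In case $\cL$ it implies $\mathbf N=0$, by $GL_m$-invariance. This proves the claim.

Since $\mathbf J\to\G$ is onto, some element of $\mathbf J$ takes the form $P(z)=z+\widetilde H(z)$ from the chart $z$ to the chart $y$, with $\widetilde H$ quadratic. This jet and its inverse are transversal, and $f_P(t)=t+\widetilde H_0(e)t^2+O(t^3)$. Composition with $\id+H$, $H\in\mathbf N$, adds $H_0(e)$ to the coefficient of $t^2$. So this coefficient can be made non-zero.
\end{proof}

Fix these words, and put $f=f_P$ and $\kappa=f_W'(0)$.

\subsection{The limit of long excursions}

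Consider the positive words
\[
g_{k,l}=b^l\circ h_2\circ a^k\circ h_1.
\]

For every $\tau\in\C^*$ there is a sequence of pairs $(k,l)$ with $k,l\to\infty$ and $\alpha^k\beta^l\to\tau$. For $\tau=1$ this follows from the compactness of $\C^*/\beta^{\mathbb Z}$ and the inequalities $|\alpha|<1<|\beta|$. Shifting the exponents by constants, we get all $\tau\in\alpha^{\mathbb Z}\beta^{\mathbb Z}$, and this group is dense. All limits below are taken along such sequences. We write $\tau_{k,l}=\alpha^k\beta^l$.

Split the chart $z$ as $u=z_+$, $v=(z_0,z_-)$. Suppose that $z'=g_{k,l}(z)$. Put $y=P(z)$, and introduce the rescaled variables $\eta=A_+^ky_+$ and $\zeta=B_-^{-l}z'_-$. The intermediate iterates are
\begin{equation}\label{iterates}
\begin{aligned}
a^j(y)&=\alpha^j\,(A_+^{j-k}\eta,\ y_0,\ A_-^jy_-),&&0\leqslant j\leqslant k,\\
b^{-j}(z')&=\beta^{-j}(B_+^{-j}u',\ z_0',\ B_-^{l-j}\zeta),&&0\leqslant j\leqslant l.
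\end{aligned}
\end{equation}
Put $W^\times_k(\cdot)=\alpha^{-k}W^\times(\alpha^k\,\cdot\,)$. The relations $y=P(z)$ and $b^{-l}(z')=W(a^k(y))$ become
\begin{equation}\label{system}
\begin{aligned}
(u,\ y_0,\ y_-)&=P^\times(A_+^{-k}\eta,\ v),\\
(\eta,\ \tau_{k,l}^{-1}z_0',\ \tau_{k,l}^{-1}\zeta)&=W_k^\times(\tau_{k,l}^{-1}B_+^{-l}u',\ y_0,\ A_-^ky_-).
\end{aligned}
\end{equation}

We solve this system for given small $(u',v)$. Substituting $y_0$ and $y_-$ from the first line into the second, we get a fixed point equation for $\eta$. The maps $W_k^\times$ tend to $DW^\times(0)$ uniformly on bounded sets, and $A_+^{-k},A_-^k,B_+^{-l}\to0$. So the right hand side of this equation tends, uniformly for bounded $\eta$, to a function of $v$ alone, of size $O(|v|)$. For large $k,l$ it is therefore a contraction of the unit ball. The solution $\eta$ is holomorphic in $(u',v)$, and \eqref{system} then determines $u$, $y$, $z_0'$ and $\zeta$.

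All these quantities converge, and their limits are $O(|v|)$. By \eqref{iterates}, all intermediate points are small, so $g_{k,l}$ is indeed defined at $(u,v)$ and sends it to $(u',v')$. Since $z_-'=B_-^l\zeta\to0$, the maps $\Phi_{k,l}:(u',v)\mapsto(u,v')$ converge uniformly near the origin to
\begin{equation}\label{limit}
\Phi_\tau(u',v)=\bigl(P_+^\times(0,v),\ \tau\kappa P_0^\times(0,v),\ 0\bigr).
\end{equation}
The neighborhood and the constants can be chosen uniformly for $\tau$ in a compact subset of $\C^*$.

\subsection{Choice of $D$}

Put $c=f''(0)/2f'(0)\neq0$. For small $\eps>0$, put $t_\eps=-\eps/c$ and define $\tau$ by
\[
\tau\kappa f(t_\eps)=t_\eps.
\]
Then $\tau\to1/\kappa f'(0)$ as $\eps\to0$. The multiplier of $\tau\kappa f$ at $t_\eps$ equals
\[
\frac{t_\eps f'(t_\eps)}{f(t_\eps)}=1-\eps+O(\eps^2),
\]
so this fixed point is attracting.

Choose a disc $\Delta$ centered at $t_\eps$, of radius less than $|t_\eps|/2$, such that $\tau\kappa f(\Delta)\Subset\Delta$. Next, choose a polydisc $\Delta_-\subset\C^{m-i}$ centered at zero, of radius less than $\eps$, so small that $\tau\kappa P_0^\times(0,\cdot)$ maps $D^s=\Delta\times\Delta_-$ into a compact subset of $\Delta$. Finally, let $D^u$ be a polydisc centered at zero, of radius $O(\eps)$, that contains the closure of $P_+^\times(0,D^s)$.

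Then $\Phi_\tau(D)\Subset D$ for $D=D^u\times D^s$. Since $z_0\neq0$ on $D$, this polydisc misses $\ell$, and in case $\cA$ it misses $\Pi$.

\subsection{Proof of the properties}

\emph{Crossing.} Take $\tau'\neq\tau$ so close to $\tau$ that $\Phi_{\tau'}(D)\Subset D$. The fixed points of $\Phi_\tau$ and $\Phi_{\tau'}$ differ, because $z_0=\tau\kappa f(z_0)=\tau'\kappa f(z_0)$ would imply $z_0=0$. Let $g_1$ and $g_2$ be words $g_{k,l}$ taken far along the sequences for $\tau$ and $\tau'$ respectively. By \eqref{limit}, they cross $D$. The points $p_1$, $p_2$ are close to the fixed points of the limit maps, so $p_1\neq p_2$.

\emph{Jacobian.} The Jacobians of $P$ and $W$ are bounded away from $0$ and $\infty$, and $k\log|\alpha|+l\log|\beta|=O(1)$. Hence, for $g_1=g_{k,l}$,
\[
\log|\det Dg_1(p_1)|=k\Bigl(\log|\det A|-\log|\det B|\,\frac{\log|\alpha|}{\log|\beta|}\Bigr)+O(1).
\]
By Lemma \ref{ab}\,c), this is non-zero for large $k$.

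\emph{Simplicity.} Put $z=z'=p_1$. Along the closed path of $g_1$ there are two kinds of vertices:
\begin{itemize}
\item \emph{descending} ones, $\pi(a^j(y))$, where $\pi$ is a proper head of $a$ if $j<k$, and of $h_2$ if $j=k$;
\item \emph{ascending} ones, $\pi'(b^{-j'}(z))$, where $\pi'$ is a proper head of $b$ if $j'>0$, and of $h_1$ if $j'=0$.
\end{itemize}
In \eqref{iterates} we have $|y_0|\asymp|z_0|\asymp\eps$, while $\eta$, $y_-$, $u'$, $\zeta$ are $O(\eps)$. So the norms of these vertices are comparable to $\eps|\alpha|^j$ and $\eps|\beta|^{-j'}$ respectively. Here and below the constants do not depend on $\eps$, $k$, $l$, provided that $\eps$ is small and $k,l$ are large enough for this $\eps$.

Suppose that the vertices at two different positions coincide. We claim that these positions are a bounded number of steps apart along the closed path. For two vertices of the same kind, this follows by comparing their norms. For vertices of different kinds, comparing norms gives
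\begin{equation}\label{heights}
|\alpha|^j\asymp|\beta|^{-j'},\qquad |\alpha|^{k-j}\asymp|\beta|^{-(l-j')}.
\end{equation}
If all of $j$, $j'$, $k-j$, $l-j'$ are at least $J$, then by \eqref{iterates} the directions of the two vertices differ from $A_\pi e_a$ and $A_{\pi'}e_b$ by $O(\delta^J+\eps)$, with a fixed $\delta<1$. For a large fixed $J$ and small $\eps$, this contradicts Lemma \ref{ab}\,d). So one of the four numbers is less than $J$. By \eqref{heights}, either both $j$ and $j'$ are bounded, or both $k-j$ and $l-j'$ are. This proves the claim.

Thus a positive word from a fixed finite list has a non-zero fixed point of norm $O(\eps)$. By Lemma \ref{generic}, the linear parts of these words do not have the eigenvalue $1$, so the origin is an isolated fixed point of each. For small $\eps$ we get a contradiction. Proposition \ref{step1} is proved. \qed

\section{Construction of limit cycles}

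In this section we prove Proposition \ref{step2}.

\subsection{Periodic orbits}

Put $i_t=1$ for $0\leqslant t<N$ and $i_N=2$, and take the indices modulo $N+1$. We look for points $z_t=(u_t,v_t)\in D$ such that
\begin{equation}\label{orbit}
(u_t,v_{t+1})=\Phi_{i_t}(u_{t+1},v_t).
\end{equation}
These equations express the sequence $(z_t)$ as a fixed point of a $\theta$-contraction of $D^{N+1}$, so they have a unique solution. The same holds for any periodic sequence of indices. We have $g_{i_t}(z_t)=z_{t+1}$; let $c_N$ be the resulting closed path. All $u_t$ and $v_t$ lie in fixed compact subsets of $D^u$ and $D^s$. Since $z_t=(\Phi^u_{i_t}(u_{t+1},v_t),v_t)$, this gives the last assertion of the proposition.

The cycle $c_N$ is hyperbolic. Indeed, an eigenvalue of modulus one would give a non-zero sequence of tangent vectors along the orbit that is bounded over $t\in\mathbb Z$ and satisfies the linearization of \eqref{orbit}. Its supremum norm would be at most $\theta$ times itself.

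\begin{lemma}\label{arc}
Let $O$ be a sufficiently small neighborhood of $p_1$. Then there is $J$, independent of $N$, such that $z_t\in O$ for $J\leqslant t\leqslant N-J$, and the part $I_N$ of $c_N$ from $z_J$ to $z_{N-J}$ is an embedded arc.
\end{lemma}

\begin{proof}
Let $\delta_t$ be the distance from $z_t$ to $p_1$. These distances are uniformly bounded. For $0<t<N$, equation \eqref{orbit} gives $\delta_t\leqslant\theta\max(\delta_{t-1},\delta_t,\delta_{t+1})$. Hence $\delta_t=O(\theta^{\min(t,N-t)})$, which proves the first assertion.

The points $z_0,\dots,z_N$ are pairwise different. Otherwise a part of the sequence would be a periodic solution of \eqref{orbit} with all indices equal to $1$. By uniqueness, it would consist of the point $p_1$. Since $g_1$ is injective, all $z_t$ would equal $p_1$. Then \eqref{orbit} with $t=N$ would give $p_1=p_2$.

By the simplicity property, the images of a small $O$ under the proper heads of $g_1$ are pairwise disjoint. So all vertices of $I_N$ are different.
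\end{proof}

\subsection{Homological independence}

In \cite{GK15}, independence of disjoint simple cycles is detected by their multipliers. We use the determinant of the holonomy in the same role. A level set argument lets us work with cycles that may intersect themselves and each other.

To the edge from $z$ to $M_j(z)$ assign the weight $\log|\det DM_j(z)|$, computed in the coordinate $\xi$. Extend this to a linear function $\psi$ on finite chains of edges. The weights of edges are uniformly bounded. On a closed path, $\psi$ is the logarithm of the modulus of the Jacobian of the holonomy. On each leaf this is a homomorphism from the fundamental group to $\mathbb R$. Hence \emph{$\psi$ vanishes on the cycles that are homologous to zero in their leaf.}

\begin{lemma}\label{independent}
Let $\Gamma_0$ be a finite subgraph. For large $N$, the cycle $c_N$ is not homologous in its leaf to any real cycle supported on $\Gamma_0$.
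\end{lemma}

\begin{proof}
By the Jacobian property, $\omega=\log|\det Dg_1(p_1)|\neq0$. Changing the sign of $\psi$ if necessary, we may treat $\omega$ as positive. Choose $O$ in Lemma \ref{arc} so small that the path of $g_1$ from any point of $O$ has weight at least $\omega/2$. Then there are $c_1,C_1>0$, independent of $N$, such that
\begin{equation}\label{weight}
\psi(I)\geqslant c_1|I|-C_1
\end{equation}
for every subarc $I\subset I_N$, where $|I|$ is its number of edges.

Let $\Gamma_1$ be the union of $\Gamma_0$ and the part of $c_N$ complementary to $I_N$. Its size is bounded independently of $N$. Remove from $I_N$ all edges that have a vertex in $\Gamma_1$. Since $I_N$ is embedded, only a bounded number of edges is removed. What remains is a bounded number of arcs, which we call \emph{free}. The length of the longest free arc tends to infinity with $N$. The cycle $c_N$ passes each free arc exactly once, and the interior vertices of free arcs have degree two in the graph $\Gamma=c_N\cup\Gamma_0$.

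Let $L$ be the leaf of $c_N$. Triangulate $L$ so that $\Gamma\cap L$ lies in the $1$-skeleton, and orient the triangles by the complex structure. Suppose that $c_N-\gamma=\partial\varphi$, where $\gamma$ is supported on $\Gamma_0$ and $\varphi$ is a finite real $2$-chain. Regard $\varphi$ as a function on triangles. It does not jump across edges outside $\Gamma$. Along a free arc, its value on the left exceeds its value on the right by exactly $1$.

Choose $t\neq0$ strictly between the two values of $\varphi$ at some edge of the longest free arc, and different from all values of $\varphi$. Put
\[
\gamma_t=\partial\{\varphi>t\}\quad\text{if }t>0,\qquad \gamma_t=-\partial\{\varphi<t\}\quad\text{if }t<0.
\]
In both cases $\gamma_t$ bounds a finite chain, so $\psi(\gamma_t)=0$. Its coefficient at an oriented edge is
\[
\mathbf 1_{\{\varphi(\mathrm{left})>t\}}-\mathbf 1_{\{\varphi(\mathrm{right})>t\}}.
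\]
Thus $\gamma_t$ is supported on $\Gamma$ and has coefficients $0,\pm1$. Along each free arc the coefficient is constant, since $\gamma_t$ is a cycle, and it equals $0$ or $1$. Along the longest free arc it equals $1$.

The edges outside free arcs make a bounded contribution to $\psi(\gamma_t)$. By \eqref{weight}, the contribution of each free arc is bounded from below, and that of the longest one tends to $+\infty$. So $\psi(\gamma_t)>0$ for large $N$, a contradiction.
\end{proof}

Now choose $N_1<N_2<\dots$ by induction, applying Lemma \ref{independent} to the union $\Gamma_0$ of the cycles already chosen. Each new cycle lies outside the span of the previous cycles on its leaf. So the cycles $c_{N_j}$ are homologically independent. This completes the proof of Proposition \ref{step2}, and hence of Main Theorem. \qed

\section{Odd dimensions}

\begin{proof}[Proof of Proposition \ref{odd}]
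Now $m$ is even. Choose $2d$ pairwise transversal subspaces $E_j^\pm\subset\C^m$ of dimension $m/2$. Let $A_j$ act as multiplication by $T^{\pm1}$ on $E_j^\pm$. A unit vector can be close to at most one of these subspaces. So, for large $T$, the following holds:
\begin{quote}
for each $\xi\neq0$, at most one of the $2d$ maps $A_j^{\pm1}$ fails to satisfy $|A_j^{\pm1}\xi|>2|\xi|$.
\end{quote}
By compactness of the unit sphere, this is an open condition on the tuple.

We use Plemelj's theorem \cite[\S18]{IYa07}: if the image of one of the small loops around the punctures is diagonalizable, then a representation of the fundamental group of a punctured sphere is the monodromy of a Fuchsian system with poles at the punctures. It shows that our tuple is realized by some residues $R_j$ in \eqref{eq-near}. Hence the condition holds on a non-empty open subset of $\cL_{n,d}$.

Take a foliation from this subset, and let the ball $S$ be small. Then at each point of $S\smallsetminus\{0\}$, all but at most one of the maps $M_j^{\pm1}$ strictly increase the norm. Suppose that a non-empty reduced word fixes a non-zero point. After cyclic reduction, we get a closed path without backtracking in $S\smallsetminus\{0\}$. Consider a vertex of this path with the largest norm. Its two neighbors are its images under two different letters, so one of them has a larger norm. This is a contradiction.
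\end{proof}

\begin{note}
In these examples every generator has equally many contracting and expanding eigenvalues. If one of the generators has unequal numbers of them, then the proof of Lemma \ref{ab} in case $\cL$ works with $i=m/2$. So, for odd $n$, the conclusion of Main Theorem still holds for almost every foliation from $\cL_{n,d}$ that has such a generator.
\end{note}

\begin{thebibliography}{SRO98}

\bibitem[Ar88]{Ar88}
V.~I. Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, 2nd ed., Springer, 1988.

\bibitem[BD08]{BD08}
C. Bonatti, L.~J. D\'\i az, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu, 7 (2008), 469--525.

\bibitem[BLL97]{BLL97}
M. Belliart, I. Liousse, F. Loray, \emph{Sur l'existence de points fixes attractifs pour les sous-groupes de $\mathrm{Aut}(\C,0)$}, C. R. Acad. Sci. Paris S\'er. I, 324 (1997), 443--446.

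\bibitem[Fi13]{Fi13}
T. Firsova, \emph{Structure of leaves and the complex Kupka--Smale property}, Ann. Inst. Fourier, 63 (2013), 1849--1879.

\bibitem[GK15]{GK15}
N. Goncharuk, Yu. Kudryashov, \emph{Bounded limit cycles of polynomial foliations of $\C P^2$}, arXiv:1504.03313.

\bibitem[GK17]{GK17}
N. Goncharuk, Yu. Kudryashov, \emph{Cheap complex limit cycles}, arXiv:1702.00897.

\bibitem[Il78]{Il78}
Yu.~S. Ilyashenko, \emph{Topology of phase portraits of analytic differential equations on a complex projective plane}, Trudy Sem. Petrovsk., 4 (1978), 83--136.

\bibitem[IYa07]{IYa07}
Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on analytic differential equations}, Graduate Studies in Mathematics, Vol. 86, AMS, 2007.

\bibitem[LR03]{LR03}
F. Loray, J.~C. Rebelo, \emph{Minimal, rigid foliations by curves on $\C P^n$}, J. Eur. Math. Soc., 5 (2003), 147--201.

\bibitem[LT24]{LT24}
D. Li, D. Turaev, \emph{Persistence of heterodimensional cycles}, Invent. Math., 236 (2024), 1413--1504.

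\bibitem[Sh67]{Sh67}
L.~P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR Sb., 3 (1967), 353--371.

\bibitem[SRO98]{SRO98}
A. Shcherbakov, E. Rosales-Gonz\'alez, L. Ortiz-Bobadilla, \emph{Countable set of limit cycles for the equation $dw/dz=P_n(z,w)/Q_n(z,w)$}, J. Dynam. Control Systems, 4 (1998), 539--581.

\end{thebibliography}
\end{document}
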